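# One test curve suffices: Borel hyperbolicity and the big Picard theorem for surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanpeykar and Kucharczyk proved that Borel hyperbolicity can be tested on the family of all smooth affine curves. We show that for affine surfaces, and more generally for surfaces with no contractible boundary component, the single curve $\mathbb A^1$ suffices. On such a surface, every transcendental map from a variety and every punctured disc with an essential singularity lies in the Zariski closure of the entire curves. This proves the conjecture "pseudo-Brody implies pseudo-Picard" for all affine and all projective surfaces. We also prove that every Kobayashi hyperbolic surface is Borel hyperbolic. Arbitrary singularities are allowed.

## 1. Introduction

Schemes are separated and of finite type over $\mathbb C$. A *variety* is an integral scheme, and a *surface* is a two-dimensional variety. An *entire curve* is a non-constant holomorphic map from $\mathbb C$. A holomorphic map $\Delta^*\to X$ from the punctured disc is *essential* if it does not extend holomorphically to a map from $\Delta$ to a compactification $\overline X$. A scheme $X$ is

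- *Brody hyperbolic* if it contains no entire curve, or equivalently if every holomorphic map $\mathbb A^1\to X$ is algebraic [JK, Lemma 3.1];
- *Borel hyperbolic* if every holomorphic map from a reduced scheme to $X$ is algebraic;
- *Picard hyperbolic* if it receives no essential map.

### Previous results

The main theorem of Javanpeykar and Kucharczyk [JK, Theorem 1.5] says that $X$ is Borel hyperbolic if and only if every holomorphic map from every smooth affine curve to $X$ is algebraic. Hence Picard ⇒ Borel ⇒ Brody. Using theorems of Brody, Kwack and Kobayashi, they show that $\mathbb A^1$ alone suffices if $X$ is proper or one-dimensional, and that hyperbolically embedded varieties are Borel hyperbolic. They do not obtain this from Kobayashi hyperbolicity.

Sun [Su] proved a non-archimedean version of the testing theorem. Picard and Borel hyperbolicity have been established in the presence of variations of Hodge structure or families of polarized varieties [BB, De1, DLSZ].

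Let $\operatorname{Sp}(X)$ be the Zariski closure of the union of the entire curves in $X$. It is conjectured that if $\operatorname{Sp}(X)\ne X$, then all essential maps lie in one proper closed subset ("pseudo-Brody implies pseudo-Picard"). Cadorel, Deng and Yamanoi [CDY] proved this for varieties with a big reductive local system. The general statement is listed as open in [De2, §1.3].

For surfaces, the closest result is McQuillan's Bloch principle [McQ]. If the entire curves on a log canonical model lie in a curve $Z$, then discs that do not come arbitrarily close to $Z$ subconverge to discs with bubbles. Special cases of our results, such as smooth Brody hyperbolic affine surfaces of log general type, can be extracted from it. Its statement does not cover maps that accumulate only on $Z$, or surfaces that are not of log general type.

### New results

A *model* of a surface $X$ is a birational morphism $\rho:S\to\overline X$ from a smooth projective surface such that $D=\rho^{-1}(\overline X\setminus X)$ is a simple normal crossing (SNC) divisor, possibly empty. Call $X$ **unpunctured** if no connected component of $D$ has negative definite intersection matrix. This condition is invariant under blow-ups, so it does not depend on the model.

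Every surface that is proper over an affine scheme is unpunctured, in particular every affine or proper surface. Indeed, a proper map $X\to\mathbb A^N$ extends to $S\to\mathbb P^N$ on some model. Then $D$ is the support of a nef divisor, the pull-back of the hyperplane at infinity.

**Theorem 1.** *Let $X$ be a scheme.*

*(a) Suppose that $\dim X\le2$ and that the two-dimensional components of $X$ are unpunctured; for example, $X$ is affine. Then $X$ is Borel hyperbolic if and only if every holomorphic map $\mathbb A^1\to X$ is algebraic. In that case $X$ is Picard hyperbolic.*

*(b) If $\dim X\le 2$ and $X$ is Kobayashi hyperbolic, then $X$ is Picard and Borel hyperbolic.*

*(c) In any dimension, $X$ is Borel hyperbolic if and only if every holomorphic map $\mathbb A^1\to X$ is algebraic and every holomorphic map from a smooth connected affine curve has image in a closed subvariety that is a point, a curve or an unpunctured surface. If $X$ is affine or Kobayashi hyperbolic, "unpunctured" may be omitted.*

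Part (c) contains the theorem of [JK]. All three parts follow from the next result.

**Theorem 2.** *Let $X$ be a surface that is unpunctured or Kobayashi hyperbolic.*

1. *Every essential map $\Delta^*\to X$ has image in $\operatorname{Sp}(X)$.*
2. *Every non-algebraic holomorphic map from a variety to $X$ has image in $\operatorname{Sp}(X)$.*
3. *For each line bundle $\mathcal L$ on $\overline X$ there is a constant $c$ with the following property. If $C$ is a smooth connected curve of genus $g$ with $s\ge0$ punctures, and $f:C\to X$ is a non-constant morphism with $f(C)\not\subset\operatorname{Sp}(X)$, then its extension $\bar f:\overline C\to\overline X$ satisfies*
$$\deg\bar f^*\mathcal L\le c\,(2g-2+s).$$

Pacienza and Rousseau [PR] proved the bound in (3) under the assumption of a hyperbolic embedding. We do not settle whether $\mathbb A^1$ alone suffices for punctured surfaces or in dimension at least three.

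**Method.** Following McQuillan, we use Duval's theorem to confine Ahlfors currents to a curve, and then play adjunction against the positivity of the log canonical class. Lemma 3 and Proposition 4 are counterparts of his no-bubbling result and his main lemma. Our proofs are different and use no result of [McQ]. They lead to an isoperimetric inequality (Proposition 5) that remains valid for discs arbitrarily close to the exceptional curves.

## 2. Discs and limit curves

Let $S$ be a smooth projective surface, $D$ an SNC divisor and $U=S\setminus D$. Fix an ample divisor $H$ and a Kähler form $\omega\in c_1(H)$. Normalize $dd^c$ by $dd^c\log|z|^2=\delta_0$. The letter $c$ denotes positive constants that may change from line to line.

A *disc* is a holomorphic map $u$ defined near the closure of a smoothly bounded Jordan domain $\Omega\subset\mathbb C$. Integrals and preimages are taken in $\Omega$. For compact $Q\subset S$ put
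$$A(u)=\int u^*\omega,\qquad A_Q(u)=\int_{u^{-1}(Q)}u^*\omega,\qquad L(u)=\operatorname{length}(u|_{\partial\Omega}).$$

A *limit curve of $U$* is a non-constant holomorphic map $g:\mathbb C^*\to S$ for which there are holomorphic maps $g_n:\{1/n<|z|<n\}\to U$ such that:

- the areas of the $g_n$ are bounded on each compact subset of $\mathbb C^*$;
- $g_n\to g$ locally uniformly outside a closed discrete subset of $\mathbb C^*$.

We use the following two theorems.

**Duval's theorem** [Du]. *Let $u_n$ be discs in $U$ with $L(u_n)=o(A(u_n))$. Suppose that the currents $u_{n*}[\Omega_n]/A(u_n)$ converge to $T$. If $T$ charges a compact set $Q\subset S$, then some limit curve of $U$ meets $Q$.*

Duval produces a curve meeting $Q$ in a set of positive area. The area bounds and the mode of convergence are stated in [Du, §0], in (i)–(iii) and the sentence that follows them. If his curve is defined on $\mathbb C$, we restrict it to $\mathbb C^*$.

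**Ahlfors' theorem** [Ah], [Ne, Ch. XIII]. *Fix $q\ge3$ round discs in $\mathbb P^1$ with disjoint closures, and let $\sigma$ be the spherical area form of mass one. There is a constant $c$ such that every non-constant disc $h$ in $\mathbb P^1$ has at least $(q-2)\int h^*\sigma-cL(h)$ simply connected islands.*

Here an *island* is a component of the preimage of one of the $q$ discs that is relatively compact in $\Omega$.

We also need a consequence of the Perron–Frobenius theorem. For a connected curve $\sum D_i$ on $S$, the largest eigenvalue of $(D_i\cdot D_j)$ has an eigenvector with positive entries. Therefore:

- if the curve is not negative definite, it is the support of an effective nef $\mathbb R$-divisor;
- if it is negative definite, it supports an effective divisor $E$ with $E\cdot D_i<0$ for all $i$.

**Lemma 3.** *If no connected component of $D$ is negative definite, then every limit curve of $U$ lies in $D$ or in $U$.*

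*Proof.* Let $M$ be an effective nef $\mathbb R$-divisor with support $D$. Suppose that a limit curve $g=\lim g_n$ is not contained in $D$, but $g(z_0)\in D$. Let $a$ bound the areas of the $g_n$ on a fixed neighbourhood of $z_0$.

For $\varepsilon>0$ the class $M+\varepsilon H$ is ample. So we can write $[M]=\theta+dd^cv$, with $\theta$ smooth, $\theta\ge-\varepsilon\omega$, and $v$ smooth on $U$. For small $r$ and large $n$,
$$\int_{|z-z_0|=r}d^c(v\circ g_n)=-\int_{|z-z_0|<r}g_n^*\theta\le\varepsilon a .$$
Near this circle, $g$ avoids $D$ and $g_n\to g$ uniformly. Letting $n\to\infty$ gives
$$\operatorname{ord}_{z_0}g^*M-\int_{|z-z_0|<r}g^*\theta\le\varepsilon a .$$
Let $r\to0$ and then $\varepsilon\to0$. We get $\operatorname{ord}_{z_0}g^*M\le0$, a contradiction. ∎

## 3. A Riemann–Hurwitz inequality near a curve

**Proposition 4.** *Let $Z=\sum Z_i$ be an SNC divisor on $S$. Suppose that some morphism $\varphi:S\to\mathbb P^1$ is non-constant on every $Z_i$. Then there are a smooth real $(1,1)$-form $\alpha$, a compact set $Q\subset S\setminus Z$ and a constant $c$ such that*
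$$\int_{Z_i}\alpha=(K_S+Z)\cdot Z_i\quad\text{for all }i,$$
*and every disc $u$ in $S$ satisfies*
$$\int u^*\alpha\le\#u^{-1}(Z)+c\,\big(A_Q(u)+L(u)\big).\tag{1}$$

*Proof.* **Step 1: local data.** Choose a finite set $\Sigma\subset\mathbb P^1$, of cardinality $q\ge3$, containing the critical values of all $\varphi|_{Z_i}$ and the images of the nodes of $Z$. We may assume that $\Sigma\subset\mathbb C$. Put $P=Z\cap\varphi^{-1}(\Sigma)$.

Choose disjoint coordinate bidiscs $W_p$ centred at the points $p\in P$, on which $\varphi\neq\infty$. Choose the coordinates so that $Z\cap W_p$ is $\{xy=0\}$ if $p$ is a node and $\{y=0\}$ otherwise.

Take $r>0$ so small that the closed discs $\overline\Delta(b,2r)$, $b\in\Sigma$, are disjoint, and that
$$Z\cap\varphi^{-1}\big(\overline\Delta(b,r)\big)\subset\bigcup_{\varphi(p)=b}W'_p$$
for some smaller concentric bidiscs $W_p'\Subset W_p$. There are then a small $\eta>0$ and an open neighbourhood $N$ of $Z$ such that, for every $b\in\Sigma$:

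(i) $N\cap\varphi^{-1}(\overline\Delta(b,r))\subset\bigcup_{\varphi(p)=b}W'_p$.

(ii) If $\varphi(p)=b$, then at each point of $N\cap W_p'$ where $|\varphi-b|=r$, either
$$|x|>\eta>|y|\quad\text{and}\quad|\varphi(x,y)-\varphi(x,0)|<r,\tag{2}$$
or $p$ is a node and (2) holds with the roles of the coordinates exchanged.

Indeed, these conditions are open, and for small $\eta$ they hold on the compact sets $Z\cap\varphi^{-1}(\overline\Delta(b,r))$ and $Z\cap\varphi^{-1}(\partial\Delta(b,r))$ respectively. The two alternatives in (ii) are mutually exclusive.

**Step 2: the form.** Let $\tau\ge0$ be a smooth form of mass one on $\mathbb C$, supported in $\{|x|<\eta\}$. For each $p\in P$ that is not a node, put $\beta_p=\chi_p\,x^*\tau$. Here $\chi_p\ge0$ is smooth, compactly supported in $W_p$, and equal to $1$ on $W'_p$. Define
$$\alpha=(q-2)\varphi^*\sigma-\sum_p\beta_p .$$
Let $g_i$ be the genus of $Z_i$, let $n_i$ be the number of nodes of $Z$ on it, and let $d_i=\deg\varphi|_{Z_i}$. Riemann–Hurwitz gives $(q-2)d_i=2g_i-2+\#(P\cap Z_i)$. Hence
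$$\int_{Z_i}\alpha=2g_i-2+n_i=(K_S+Z)\cdot Z_i .$$

**Step 3: counting islands.** If $\varphi\circ u$ is constant, then $\int u^*\alpha\le0$ and (1) holds. Otherwise, $\varphi\circ u$ has at least
$$(q-2)\int u^*\varphi^*\sigma-cL(u)$$
simply connected islands $J$ over the discs $\Delta(b,2r)$. These islands are pairwise disjoint.

In each $J$ choose a component $I$ of the preimage of $\Delta(b,r)$. Then $\overline I\subset J$. By the maximum principle $I$ is simply connected, so $\partial I$ is connected.

*First suppose that $u(z)\notin N$ for some $z\in\overline I$.* Fix $\delta>0$, independently of $u$, with two properties:

- all closed $\delta$-balls centred outside $N$ lie in one compact set $Q\subset S\setminus Z$;
- all closed $\delta$-balls centred in $\varphi^{-1}(\overline\Delta(b,r))$ lie in $\varphi^{-1}(\Delta(b,2r))$.

Then $u|_J$ is proper over the open $\delta$-ball about $u(z)$. Lelong's lower bound for the area of an analytic curve through the centre of a ball gives $\int_{J\cap u^{-1}(Q)}u^*\omega\ge c_0$, with $c_0>0$ independent of $u$. So there are at most $A_Q(u)/c_0$ islands of this kind.

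*Now suppose that $u(\overline I)\subset N$.* By (i), $u(\overline I)$ lies in a single $W'_p$. Write $u=(x(z),y(z))$ there. Since $\partial I$ is connected, one alternative in (ii) holds on all of $\partial I$. After exchanging the coordinates at a node, we may assume that it is (2).

The function $\varphi\circ u-b$ has a zero in $I$ and has modulus $r$ on $\partial I$. By Rouché's theorem, $\varphi(x(z),0)-b$ also has a zero in $I$. Since $W_p\cap P=\{p\}$, the function $x(z)$ vanishes there.

If $p$ is a node, $I$ therefore contains a point of $u^{-1}(Z)$. If $p$ is not a node, we use that $|x|>\eta$ on $\partial I$. It follows that $x(I)\supset\{|x|<\eta\}$, so $\int_Iu^*\beta_p\ge1$.

The total number of islands $J$ is thus at most
$$A_Q(u)/c_0+\#u^{-1}(Z)+\sum_p\int u^*\beta_p .$$
Comparing with the lower bound proves (1). ∎

## 4. An isoperimetric inequality

Let $Z=D+F=\sum Z_i$ be an SNC divisor, where $D$ and $F$ are reduced and have no common component. In this section we assume:

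- **(H1)** Some morphism $S\to\mathbb P^1$ is non-constant on every $Z_i$.
- **(H2)** Every limit curve of $U=S\setminus D$ lies in $Z$.
- **(H3)** There are an integer $m\ge0$ and an effective divisor $E$ with $(H+E)\cdot Z_i\le m(K_S+D)\cdot Z_i$ for all $i$.

Put $G=E+mF$. Let $s_G$ be the canonical section of $\mathcal O(G)$, and choose a smooth metric with $\psi=\log\|s_G\|^2\le0$. Then $dd^c\psi=[G]-\gamma$, where $\gamma$ is a smooth form in $c_1(G)$.

**Proposition 5.** *There is a constant $c$ such that every disc $u$ in $U$ not contained in $G\cup Z$ satisfies*
$$A(u)\le2\int dd^c(\psi\circ u)+c\,(L(u)+1).\tag{3}$$
*The measure $dd^c(\psi\circ u)$ includes its point masses.*

*Proof.* Otherwise there are such discs $u_n$ with
$$A_n:=A(u_n)>2\int dd^c(\psi\circ u_n)+n\,(L(u_n)+1).\tag{4}$$
Since $dd^c(\psi\circ u_n)\ge-u_n^*\gamma\ge-c\,u_n^*\omega$, we get $L(u_n)+1=o(A_n)$. Along a subsequence, $u_{n*}[\Omega_n]/A_n$ converges to a closed positive current $T$ with $T(\omega)=1$.

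By Duval's theorem and (H2), $T$ is supported on $Z$. So $T=\sum a_i[Z_i]$ with $a_i\ge0$, and $A_Q(u_n)=o(A_n)$ for the compact set $Q$ of Proposition 4.

As $u_n$ avoids $D$, we have $\deg u_n^*G\ge m\,\#u_n^{-1}(Z)$. By (1),
$$\int dd^c(\psi\circ u_n)\ge\int u_n^*(m\alpha-\gamma)-o(A_n).$$
Divide by $A_n$, and use (4) and then (H3):
$$\tfrac12\ge\sum_ia_i\big(m(K_S+Z)-G\big)\cdot Z_i=\sum_ia_i\big(m(K_S+D)-E\big)\cdot Z_i\ge\sum_ia_i\,H\cdot Z_i=1 .$$
This is a contradiction. ∎

**Corollary 6.** *A holomorphic map $f:\Delta^*\to U$ with image not in $G\cup Z$ extends holomorphically to $\Delta\to S$.*

*Proof.* After an inversion and a rescaling, $f$ is defined near $\{|z|\ge1\}$ and avoids $G$ on the unit circle. Let $A(t)$ and $\Psi(t)$ be the integrals of $f^*\omega$ and $dd^c(\psi\circ f)$ over $\{1<|z|<e^t\}$. Let $L(t)$ be the length of $f$ on $|z|=e^t$.

Apply (3) to $w\mapsto f(e^w)$ on the rectangle $(0,t)\times(0,2\pi k)$, closed off at both ends by smooth caps of fixed shape. By periodicity, the contribution of the caps does not depend on the integer $k$. Dividing by $k$ and letting $k\to\infty$ gives
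$$A(t)\le2\Psi(t)+c\,(L(t)+L(0)).\tag{5}$$

Since $\psi\le0$, Jensen's formula gives $\int_0^R\Psi(t)\,dt\le c(1+R)$. Put
$$I(R)=\int_0^R(R-t)A(t)\,dt=\tfrac12\int_0^R(R-t)^2A'(t)\,dt .$$
By Cauchy–Schwarz, $L(t)^2\le2\pi A'(t)$, and hence
$$\int_0^R(R-t)L(t)\,dt\le\big(4\pi R\,I(R)\big)^{1/2}.$$
Integrating (5) twice now gives $I(R)\le c(1+R^2)+c\,(R\,I(R))^{1/2}$. Thus $I(R)=O(R^2)$.

As $I(R)\ge A(R/2)R^2/8$, the function $A$ is bounded. A holomorphic map of finite area from a punctured disc to a projective manifold extends across the puncture [MS, Theorem 4.1.2]. ∎

**Corollary 7.** *There is a constant $c$ with the following property. If $C$ is a smooth hyperbolic curve of genus $g$ with $s$ punctures, and $f:C\to U$ is a morphism with image not in $G\cup Z$, then $\deg\bar f^*H\le c\,(2g-2+s)$.*

*Proof.* Let $\lambda$ be the hyperbolic area form of $C$. Its mass is $2\pi e$, where $e=2g-2+s$. Put $d=\deg\bar f^*H$.

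Apply (3) to the discs of hyperbolic radius one in the universal cover, and integrate over their centres in $C$ against $\lambda$. Fubini's theorem gives
$$d\le2\int_Cdd^c(\psi\circ f)+c\int_C(|df|+1)\,\lambda .$$
The measure $dd^c(\psi\circ\bar f)$ has total mass zero on $\overline C$ and non-negative mass at the punctures. So the first integral is at most zero. Cauchy–Schwarz then gives $d\le c\sqrt{de}+ce$, which proves the claim. ∎

## 5. Surfaces not of log general type

Call a smooth surface *degenerate* if its Kobayashi pseudodistance vanishes identically on some infinite subset. A surface containing an entire curve is degenerate. Removing finitely many points from a smooth surface does not change the pseudodistance [CHO]. Hence, for smooth surfaces $W$ and $W'$:

(∗) If $W$ is degenerate and a cofinite open subset of $W$ has a quasi-finite morphism to $W'$, then $W'$ is degenerate.

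**Lemma 8.** *Let $V$ be a projective surface with Du Val singularities. Let $0\ne B\in|-K_V|$ be contained in the smooth locus. Then:*

*(a) the entire curves are Zariski dense in $V\setminus B$;*

*(b) $V^\circ=V_{\rm reg}\setminus B$ is degenerate.*

*Proof.* Let $\widetilde V$ be the minimal resolution and $K$ its canonical class. We regard $B$ as a member of $|-K|$. All plurigenera of $\widetilde V$ vanish, so $\widetilde V$ is $\mathbb P^2$ or has a $\mathbb P^1$-fibration. In particular, $d=K^2\le9$.

(a) A general fibre of a $\mathbb P^1$-fibration has degree $2$ on $B$, so it contains a copy of $\mathbb C^*$ disjoint from $B$. On $\mathbb P^2$, infinitely many lines meet the cubic $B$ in at most two points: take tangent lines, or lines through a singular point.

(b) We use induction on $9-d$. Since $K_V$ is not nef, $V$ has an extremal contraction. If it is a fibration over a curve, a general fibre gives $\mathbb C^*\subset V^\circ$. Two cases remain.

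*Case 1: the contraction is birational.* Let $\Gamma\subset\widetilde V$ be the strict transform of the contracted curve. It is a $(-1)$-curve, so $B\cdot\Gamma=1$.

If $\Gamma\subset B$, then $\Gamma$ lies over the smooth locus and meets another component of $B$. Contracting it increases $d$ and preserves $V^\circ$, so induction applies.

Suppose that $\Gamma\not\subset B$. Together with the exceptional $(-2)$-curves $R_j$, it forms a negative definite configuration. If $\Gamma\cdot R_j\ge2$, then $(\Gamma+R_j)^2>0$. If $\Gamma$ meets distinct curves $R_j$ and $R_k$, then $(2\Gamma+R_j+R_k)^2\ge0$. Both are impossible. So $\Gamma$ meets $\bigcup R_j$ in at most one point, and $\mathbb C^*\subset V^\circ$.

*Case 2: $V$ has Picard number one and $-K_V$ is ample.* If $\operatorname{Cl}(V)$ has torsion, there is a non-trivial cyclic cover $V'\to V$ that is étale over $V_{\rm reg}$. With the pull-back of $B$, it satisfies the hypotheses of the lemma and has larger $d$. We conclude by induction and (∗).

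Otherwise the $R_j$ span a primitive sublattice of corank one in $\operatorname{Pic}\widetilde V$. This sublattice must be $K^\perp$. By the classification of weak del Pezzo surfaces and their root lattices [Do, Ch. 8], one of the following holds:

- $V$ is $\mathbb P^2$, $\mathbb P(1,1,2)$ or $\mathbb P(1,2,3)$;
- $d=5,4,3,2,1$, and $V$ has exactly one singular point, of type $A_4,D_5,E_6,E_7,E_8$ respectively.

The plane was treated in (a). On the two weighted planes, $B$ avoids the singular points. So in suitable coordinates it has an equation $z^2=h(x,y)$, with $h(1,y_0)=0$ for some $y_0$. Then $z\mapsto(1:y_0:z)$ embeds $\mathbb C^*$ in $V^\circ$.

In the remaining cases, let $\Phi$ be the fundamental cycle of the singular point, so $\Phi^2=-2$. Let $\Gamma$ be a $(-1)$-curve on $\widetilde V$. It meets $\Phi$ because $V$ has Picard number one, so $\Gamma\not\subset B$.

The class $\Gamma+K/d$ lies in the negative definite space $K^\perp\otimes\mathbb Q$ and has square $-(1+1/d)$. By Cauchy–Schwarz,
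$$(\Gamma\cdot\Phi)^2\le2+2/d .$$
If $d\ge2$, then $\Gamma\cdot\Phi=1$. If $d=1$, then $\Gamma\cdot\Phi\le2$, and every coefficient of the fundamental cycle of $E_8$ is at least $2$. In both cases $\Gamma$ meets $\Phi$ in one point. It also meets $B$ in one point, so $\mathbb C^*\subset V^\circ$. ∎

**Proposition 9.** *Let $D$ be an SNC divisor on a smooth projective surface $S$, and let $U=S\setminus D$. Suppose that $K_S+D$ is not big.*

*(a) If no connected component of $D$ is negative definite, the entire curves are Zariski dense in $U$.*

*(b) If some connected component of $D$ is not negative definite, $U$ is degenerate.*

*Proof.* Let $\kappa=\kappa(K_S+D)$. The entire curves are Zariski dense, and both conclusions hold, in the following cases.

- If $\kappa=-\infty$, then $U$ is dominated by images of $\mathbb A^1$, by Miyanishi–Tsunoda and Keel–McKernan [KMc, Theorem 1.1].
- If $\kappa=1$, the general fibre of the logarithmic Iitaka fibration of $U$ is $\mathbb C^*$ or an elliptic curve [Ka].
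- If $\kappa=0$ and $D=0$, the minimal model of $S$ is covered by an abelian or K3 surface. Projective K3 surfaces are swept out by curves of geometric genus one [MM].

Assume now that $\kappa=0$ and $D\ne0$. The log minimal model program and abundance for surfaces [KM, Fu] give a birational morphism $\mu:S\to S_1$ such that, with $D_1=\mu_*D$, the pair $(S_1,D_1)$ is dlt and $K_{S_1}+D_1\sim_{\mathbb Q}0$.

A connected component of $D$ that is not negative definite is not contracted to a point. Its image is therefore a connected curve contained in $D_1$. Thus $D_1\ne0$, and in case (a) we have $\mu^{-1}(S_1\setminus D_1)\subset U$.

Let $V_1\to S_1$ be the cyclic cover defined by the torsion class $K_{S_1}+D_1$. It is étale in codimension one, and $K_{V_1}+B_1\sim0$, where $B_1$ is the preimage of $D_1$. Away from $B_1$, the surface $V_1$ is klt with Cartier canonical class, so its singularities there are Du Val.

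Let $\nu:V\to V_1$ be the minimal resolution of the singular points lying on $B_1$. Then $K_V+\Theta=\nu^*K_{V_1}$, with $\Theta\ge0$ exceptional. So $B=\nu^*B_1+\Theta$ belongs to $|-K_V|$ and has support $\nu^{-1}(B_1)$. Lemma 8 applies to $(V,B)$, and the map $V\setminus B\to S_1\setminus D_1$ is finite.

In case (a), the entire curves of Lemma 8(a) map to entire curves in $S_1\setminus D_1$, and these lift through $\mu$ to $U$. In case (b), a cofinite open subset of $S_1\setminus D_1$ embeds in $U$, so we conclude by Lemma 8(b) and (∗). ∎

## 6. Proofs of the theorems

We first record a pointwise form of the specialization argument of [JK].

**Lemma 10.** *Let $f:V\to X$ be a holomorphic map of varieties, and let $v\in V$ be a smooth point. If $f$ is algebraic on the normalization of every irreducible curve through $v$, then $f$ is algebraic.*

*Proof.* Let $n=\dim V$, and choose algebraic étale coordinates centred at $v$. For a function $h$ regular near $f(v)$, regard $g=h\circ f$ as a germ on $(\mathbb C^n,0)$.

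For each $\xi\in\mathbb C^n$, the germ $t\mapsto g(t\xi)$ is algebraic. So for some $k$ the germs $t^ig(t\xi)^j$, $0\le i,j\le k$, are linearly dependent. Their Taylor coefficients are polynomials in $\xi$. For fixed $k$, dependence is therefore a Zariski closed condition on $\xi$, and by Baire's theorem one $k$ works for all $\xi$.

Linear algebra over $\mathbb C(\xi)$ now gives a non-trivial relation
$$\sum_{i,j} c_{ij}(\xi)\,t^ig(t\xi)^j=0$$
with polynomial coefficients $c_{ij}$. Fixing a general $t$ shows that $g$ is algebraic.

Hence the germ of the graph of $f$ lies in an $n$-dimensional closed subvariety $Y\subset V\times X$. The graph is a closed irreducible analytic set of dimension $n$, so it equals $Y$. The projection $Y\to V$ is then an analytic isomorphism, hence an isomorphism [SGA1, XII.3.1]. ∎

### Proof of Theorem 2

We may assume that $\operatorname{Sp}(X)\ne X$. Take a model $\rho:S\to\overline X$, and put $U=S\setminus D$. Let $F$ be the union of the curves in $U$ contracted by $\rho$ and the strict transforms of the one-dimensional components of $\operatorname{Sp}(X)$. After further blow-ups, $Z=D+F$ is SNC.

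Choose a general very ample pencil with base points outside $Z$, and blow up these points. The new exceptional curves belong to $F$ and are sections of the resulting morphism $S\to\mathbb P^1$. No old component of $Z$ lies in a member of the pencil, since it would then contain a base point. So (H1) holds. We check (H2) and (H3) in the two cases.

**$X$ is unpunctured.** Every entire curve in $U$ lies in $F$. If $g$ is a limit curve not contained in $D$, then $g\circ\exp$ is an entire curve in $U$ by Lemma 3. This gives (H2). By Proposition 9(a), $K_S+D$ is big. Kodaira's lemma gives $m(K_S+D)\sim H+E$ with $m>0$ and $E$ effective, which is (H3).

**$X$ is Kobayashi hyperbolic.** Here $\operatorname{Sp}(X)=\emptyset$. So $F$ consists of the contracted curves, and it is negative definite and disjoint from $D$. The map $\rho$ is quasi-finite on $S\setminus Z$.

Suppose that a limit curve $g=\lim g_n$ is not contained in $Z$. Choose points of convergence $a,b$ with $g(a),g(b)\in U$ and $\rho g(a)\ne\rho g(b)$. The hyperbolic distance between $a$ and $b$ in $\{1/n<|z|<n\}$ tends to zero. By continuity of the Kobayashi distance, $d_X(\rho g(a),\rho g(b))=0$. This contradiction proves (H2).

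If $D$ is empty or negative definite, then $Z$ is negative definite. In that case (H3) holds with $m=0$ and a suitable $E$ supported on $Z$.

Otherwise, apply Proposition 9(b) to the pair $(S,Z)$. Since $S\setminus Z$ is quasi-finite over $X$, it is not degenerate, so $K_S+Z$ is big. Write $m(K_S+Z)\sim H+E_0$ with $E_0$ effective. Choose an effective $E_1$ supported on $F$ such that $mF+E_1$ has non-positive degree on every component of $F$. It has degree zero on every component of $D$. So $E=E_0+E_1$ satisfies
$$(H+E)\cdot Z_i=m(K_S+D)\cdot Z_i+(mF+E_1)\cdot Z_i\le m(K_S+D)\cdot Z_i ,$$
which is (H3).

**Conclusion.** In both cases Section 4 applies. Let $\Xi\subsetneq X$ be a closed subset that contains $\rho((G\cup Z)\cap U)$ and outside which $\rho$ is an isomorphism. Let $f$ be a non-constant holomorphic map $\Delta^*\to X$ or a non-constant morphism $C\to X$, with image not in $\operatorname{Sp}(X)$. In the second case $C$ is necessarily hyperbolic.

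If the image is not in $\Xi$, then $f$ lifts to $U$ by properness. Corollary 6 shows that $f$ is not essential in the first case. Corollary 7 gives the degree bound in the second, because $kH-\rho^*\mathcal L$ is ample for large $k$.

Otherwise $f$ factors through the normalization of one of the finitely many curves in $\Xi$. That curve is not in $\operatorname{Sp}(X)$, so its normalization is hyperbolic. The classical big Picard theorem and the Riemann–Hurwitz formula then give the same conclusions. This proves (1) and (3).

For (2), let $f:V\to X$ be holomorphic with $f(V)\not\subset\operatorname{Sp}(X)$. Choose a smooth point $v$ with $f(v)\notin\operatorname{Sp}(X)$. On the normalization of any curve through $v$, the map $f$ extends over the punctures by (1), so it is algebraic by GAGA. By Lemma 10, $f$ is algebraic. ∎

### Proof of Theorem 1

The "only if" statements are immediate. Under each of the remaining hypotheses, $X$ is Brody hyperbolic.

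Let $Y\subset X$ be a closed subvariety that is a point, a curve, an unpunctured surface or a Kobayashi hyperbolic surface. Then $\operatorname{Sp}(Y)=\emptyset$. So $Y$ is Picard hyperbolic, by the classical big Picard theorem or by Theorem 2(1). By GAGA, every holomorphic map from a smooth curve to $Y$ is algebraic.

In (a) and (b), every holomorphic map from a connected Riemann surface lands in an irreducible component of $X$, which is such a $Y$. So $X$ is Picard hyperbolic. In (c), every holomorphic map from a smooth connected affine curve lands in such a $Y$ by hypothesis. For the last sentence of (c), note that being affine and being Kobayashi hyperbolic both pass to closed subvarieties.

In all cases, every holomorphic map from a smooth affine curve to $X$ is algebraic. By [JK, Theorem 1.5], $X$ is Borel hyperbolic. ∎
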